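\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\greedy}{\textsc{Greedy}}
\newcommand{\e}{\mathrm{e}}
\title{A limit law for Hamiltonicity in Achlioptas processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Achlioptas process on $n$ vertices, each round offers $K=K(n)$ random edges, and an online algorithm keeps one of them. The optimal number of rounds for building a Hamilton cycle was known to be $(1+o(1))(1+\frac{\log n}{2K})n$.

For every $K=o(\log^2 n)$ we determine the limit of the optimal success probability throughout the critical window, which has width of order $n/K$. The limit is a Gumbel law with an explicit centering. In this range, a Hamilton cycle is asymptotically as easy to build as a graph of minimum degree two if and only if $K\le(2+o(1))\log n$. For $K=\Omega(\log^2n)$ and $K=o(n^2)$, we show that the optimal number of rounds is $n+\Theta(n/\sqrt K)$, and that the formula from the first regime fails once $K/\log^2n$ is large.
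\end{abstract}

\section{Introduction}\label{sec:intro}

The appearance of a Hamilton cycle in the random graph process is understood with great precision. By a theorem of Koml\'os and Szemer\'edi \cite{KS}, the probability of Hamiltonicity after $\frac n2(\log n+\log\log n+c)$ steps tends to $\exp(-\e^{-c})$. The same limit governs the disappearance of the vertices of degree less than two. Indeed, Bollob\'as \cite{Bol} and Ajtai, Koml\'os and Szemer\'edi \cite{AKS} showed that the two events typically occur at the same step.

The \emph{Achlioptas process} adds an element of choice. It starts from the empty graph on $[n]$. In every round, a uniformly random set of $K=K(n)$ missing edges is presented, and an online algorithm adds one of them to the graph. Krivelevich, Lubetzky and Sudakov \cite{KLS} asked how quickly such an algorithm can build a Hamilton cycle. They proved that the threshold is $\frac{1+o(1)}{2K}n\log n$ for $K=o(\log n)$ and $n+o(n)$ for $K=\omega(\log n)$, and they located it within a factor of $3$ for $K=\Theta(\log n)$. Anastos \cite{Ana} closed this gap by showing that $(1+\frac{250}{\log\log n})(1+\frac{\log n}{2K})n$ rounds suffice whenever $K=O(\log n)$. The threshold is therefore $(1+o(1))(1+\frac{\log n}{2K})n$ for all $K$.

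These results give the leading term only. For connectivity more is known: for fixed $K$, Einarsson, Lengler, Mousset, Panagiotou and Steger \cite{ELMPS} identified a fastest rule and found its limit law. Here we obtain the limit law for Hamiltonicity, allowing $K$ to grow.

Let $p_H(T)$ be the maximum, over all online algorithms, of the probability that the graph is Hamiltonian after $T$ rounds. Define $p_2(T)$ in the same way for the property of having minimum degree at least two. Put
\[
f(x)=2-(1-x)^{2K}-(1-x^2)^K,\qquad a_K=\int_0^1\Big(\frac1{f(x)}-\frac1{2Kx}\Big)dx,\qquad \rho=\min\Big\{1,\frac{2\log n}K\Big\},
\]
\[
T(c)=a_Kn+\frac n{2K}\Big(\log n+\log\big(\log n+\e^K\big)+c\Big).
\]
Our main result concerns the regime $K=o(\log^2n)$.

\begin{theorem}\label{thm-main}
Let $1\le K=o(\log^2n)$. Then for every fixed real $c$,
\[
p_H\Big(T\big(c+\tfrac12\log\tfrac1\rho\big)\Big)\longrightarrow\exp(-\e^{-c}).
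\]
\end{theorem}

Since $a_1=0$, the case $K=1$ is the theorem of Koml\'os and Szemer\'edi. For $K\ge2$ we have $a_K>0$, and as $K\to\infty$,
\begin{equation}\label{eq-aK}
a_K=\frac12+\frac{\kappa}{\sqrt K}-\frac{\log(2K)+o(1)}{2K},\qquad\text{where}\quad \kappa=\frac{\sqrt\pi}4\sum_{j\ge1}\frac{2^{-j}}{\sqrt j}=0.357\ldots
\end{equation}
Thus the centering changes form twice. Around $K=\log\log n$ the term $\e^K$ overtakes $\log n$, and from there on
\[
T(c)=n+\frac{\kappa n}{\sqrt K}+\frac n{2K}\Big(\log\frac n{2K}+c+o(1)\Big)\qquad(K-\log\log n\to\infty).
\]
At $K=2\log n$ the term involving $\rho$ appears. It marks the point at which the minimum degree stops being the only obstacle.

\begin{theorem}\label{thm-deg}
Let $1\le K=o(\log^2n)$. Then $p_2(T(c))\to\exp(-\e^{-c})$ for every fixed real $c$. Consequently, $\sup_T\,(p_2(T)-p_H(T))\to0$ if and only if $K\le(2+o(1))\log n$.
\end{theorem}

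In the remaining regime we determine the order of the number of wasted rounds, though not its constant.

\begin{theorem}\label{thm-large}
There is an absolute constant $C$ such that, if $K\to\infty$ and $K=o(n^2)$, then
\[
p_H\Big(n+(\kappa+10^{-4})\frac n{\sqrt K}\Big)\to0\qquad\text{and}\qquad p_H\Big(n+\frac{Cn}{\sqrt K}+\frac{Cn\log n}K\Big)\to1 .
\]
In particular, for $K=\Omega(\log^2n)$ the optimal number of rounds is $n+\Theta(n/\sqrt K)$.
\end{theorem}

By \eqref{eq-aK}, the lower bound here exceeds the number of rounds in Theorem \ref{thm-main} once $K$ is a large enough multiple of $\log^2n$. So the range of Theorem \ref{thm-main} cannot be substantially extended.

Several ingredients come from earlier work. The use of a core of a sparse random graph, followed by the rotations of P\'osa \cite{Posa} and sprinkling, follows \cite{KLS}. The plan of attaching paths to a small absorber, and of rerouting stubborn endpoints through the interiors of other paths, is due to Anastos \cite{Ana}. Related path augmentations are used for the semi-random process \cite{FGMPS}. Anastos also pointed out the relevance of vertices with three neighbors of degree two, an obstruction that our lower bounds build on. Our first phase is a degree version of the lexicographic rule of \cite{ELMPS}, analyzed in the spirit of the differential equation method \cite{Wor}. The main new ingredients are the chains of Section \ref{sec:chains}, the branching obstruction of Section \ref{sec:lower} that matches them, and an attachment procedure that loses no logarithmic factor.

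Theorems \ref{thm-main} and \ref{thm-deg} are proved in Section \ref{sec:moderate}, and Theorem \ref{thm-large} in Section \ref{sec:large}. Section \ref{sec:conclusion} discusses a hitting time question from \cite{KLS} and an open problem.

Logarithms are natural, \whp\ means with probability tending to $1$, and we omit rounding where it is immaterial. A \emph{linear forest} is a union of vertex-disjoint paths, where single vertices count as paths. A vertex is \emph{deficient} if its degree is less than $2$, and the \emph{deficiency} of a graph is $\sum_v\max\{0,2-\deg v\}$. We use the inequalities of Chernoff and Azuma as in \cite{JLR}. We also use the negative association of multinomial counts \cite{JP}: events that are increasing in distinct counts have joint probability at most the product of their probabilities, and likewise for decreasing events.

\section[Moderate regime]{Moderate regime: $K=o(\log^2n)$}\label{sec:moderate}

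As in \cite{KLS}, we work with the \emph{relaxed process}. Here a round consists of $K$ independent uniform pairs from $[n]^2$, and the algorithm may pass.

A round of the original process can be generated by drawing uniform pairs until $K$ distinct missing edges have appeared. The first $K$ pairs drawn form a relaxed round, and each of them is a loop, an existing edge or a presented edge. Hence, for any $K$, an algorithm for the original process can simulate one for the relaxed process. (The auxiliary randomness this requires does not increase the optimal probability.)

Conversely, let $K\le\log^2n$ and $T=n^{1+o(1)}$. A relaxed round contains a loop, a repeated edge or an existing edge with probability $n^{-1+o(1)}$, and the other rounds form the original process. So \whp\ $T+\sqrt n$ relaxed rounds include $T$ original ones. An error of $n^{2/3}$ rounds changes $c$ by $o(1)$, so it suffices to prove Theorems \ref{thm-main} and \ref{thm-deg} for the relaxed process.

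Extend $f$ by $f(x)=2$ for $x\ge1$, and let $\varphi(x)=\int_x^1dz/f(z)$ for $0<x\le2$.

\begin{lemma}\label{lem-f}
The function $f$ is non-decreasing and $4K$-Lipschitz, and $\frac12\min\{1,Kx\}\le f(x)\le2\min\{1,Kx\}$. Uniformly for $x\le1/K$,
\begin{equation}\label{eq-phi}
\varphi(x)=a_K+\frac{\log(1/x)}{2K}+O(x).
\end{equation}
Moreover, \eqref{eq-aK} holds, and $\kappa=\int_0^\infty\big(\frac1{2-\e^{-x^2}}-\frac12\big)dx$.
\end{lemma}
\begin{proof}
The first sentence follows from $0\le f'\le4K$ and $1-\e^{-2Kx}\le f(x)\le2Kx$. For $x\le1/K$ we have $f(x)\ge2Kx-2K^2x^2$, so $0\le\frac1{f(x)}-\frac1{2Kx}\le2$. This gives \eqref{eq-phi}.

Write $\alpha=(1-x)^{2K}$ and $\beta=2-(1-x^2)^K$, so that $\frac1f=\frac1\beta+\frac\alpha{\beta f}$. A geometric series gives
\[
\int_0^1\frac{dx}\beta=\frac12+\sum_{j\ge1}2^{-j-1}\int_0^1(1-x^2)^{Kj}dx=\frac12+\frac\kappa{\sqrt K}+O(K^{-3/2}),
\]
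and the same expansion gives the integral formula for $\kappa$. Substituting $z=2Kx$ and using dominated convergence,
\[
2K\int_0^1\Big(\frac\alpha{\beta f}-\frac1{2Kx}\Big)dx+\log(2K)\longrightarrow\int_0^\infty\Big(\frac1{\e^z-1}-\frac{\mathbf 1_{z<1}}z\Big)dz=0.\qedhere
\]
\end{proof}

Throughout this section, let
\[
\mu=(\log\log n)^2,\quad \omega=\e^\mu,\quad L=\frac{n\log n}{2K},\quad w=(1+\e^{-K}\log n)\frac n\omega,\quad t_1=n\big(\tfrac12+\varphi(1/\omega)\big).
\]
Note that $\omega=n^{o(1)}$ exceeds every fixed power of $\log n$. Lemma \ref{lem-f} and the assumption on $K$ give
\begin{equation}\label{eq-scales}
\rho n\le4L,\qquad \frac n{K\rho}=o(L),\qquad t_1\le n+o(L),\qquad T(c)-t_1=\frac n{2K}\big(\log w+c+o(1)\big).
\end{equation}

After round $t_1$ we let the rounds arrive at the points of a Poisson process of rate $n/2K$, and the word \emph{time} refers to this clock. A given vertex then occurs in the offered pairs at rate about $1$. \textbf{Whp} the number of rounds up to any time $\tau\le2\log n$ is within $n^{2/3}$ of $n\tau/2K$. The deadline in Theorem \ref{thm-main} thus becomes
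\[
s=\log w+\tfrac12\log\tfrac1\rho+c=(1+o(1))\log n.
\]

Fix $0<\epsilon<\frac1{10}$. The algorithm has four phases.
\begin{enumerate}[(1)]
\item Greedily eliminate almost all deficient vertices.

Cost: $t_1$ rounds.
\item Build an absorber, together with a spanning linear forest almost all of whose endpoints lie in the absorber.

Cost: time $\epsilon\log n$.
\item Build chains, which give almost $\rho n$ vertices an alternating route to the absorber.

Cost: time $s-\mu-\epsilon\log n$.
\item Grow alternating trees from the remaining endpoints until they meet a chain.

Cost: time $\mu$.
\end{enumerate}
In Phases 2 and 3, the few vertices that still need edges take priority, and the building is done in the rounds that do not touch them.

\subsection{Phase 1: the greedy algorithm}

Among the offered non-edges that touch a deficient vertex, \greedy\ selects one whose sorted pair of endpoint degrees is lexicographically smallest. Let $I_t$ be the number of isolated vertices and $D_t$ the deficiency after $t$ rounds, and let $W=D_{t_1}+I_{t_1}\log n$.

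\begin{lemma}\label{lem-greedy}
For every algorithm, \whp\ $D_{t_1}\ge(1-o(1))n/\omega$ and $W\ge(1-o(1))w$. For \greedy, \whp\ $W=(1+o(1))w$.
\end{lemma}
\begin{proof}
Let $\psi$ be the inverse of $\varphi$. Since $|(\log\psi)'|=f(\psi)/\psi\le2K$, changing the argument of $\psi$ by $o(1/K)$ changes its value by a factor $1+o(1)$. By \eqref{eq-phi}, $\psi(t_1/n-\frac12)\sim1/\omega$ and $\psi(t_1/n)\sim\e^{-K}/\omega$.

Given a set of $xn$ vertices, the largest number of endpoints that one of the $K$ pairs has in this set has expectation $f(x)$. Let $Y_t$ be either $I_t$ or $D_t$, let $x_t=Y_t/n$, and let $\Delta_t$ be the expectation of $Y_t-Y_{t+1}$ given the past. Then $\Delta_t\le f(x_t)$ for every algorithm. Only $O(n)$ pairs touching deficient vertices are loops or edges, so for \greedy\ and $Y=I$ we have $\Delta_t=f(x_t)-O(K/n)$.

While $x_t\ge\omega^{-3}$, the increment of $n\varphi(x_t)$ is $(Y_t-Y_{t+1})/f(x_t)+O(n^{-1+o(1)})$, which is at most $n^{o(1)}$. By Azuma's inequality, \whp
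\begin{equation}\label{eq-mart}
n\varphi(x_t)-n\varphi(x_0)=\sum_{j<t}\frac{\Delta_j}{f(x_j)}+O(n^{2/3})
\end{equation}
for all $t\le t_1$, up to the first $t$ with $x_t<\omega^{-3}$. As $\varphi(1)=0$ and $\varphi(2)=-\frac12$, every algorithm satisfies, for all $t\le t_1$,
\begin{equation}\label{eq-lower-traj}
D_t/n\ge(1-o(1))\psi(t/n-\tfrac12),\qquad I_t/n\ge(1-o(1))\psi(t/n)-2\omega^{-3},
\end{equation}
while \greedy\ also satisfies
\begin{equation}\label{eq-upper-traj}
I_t/n\le(1+o(1))\psi(t/n)+\omega^{-3}.
\end{equation}
This proves the lower bounds. It remains to show that $D_{t_1}\le n/\omega+o(w)$ for \greedy.

\smallskip
\emph{Case 1: $K\le\frac1{10}\log\log n$.} Let $b_t$ be the conditional probability that round $t+1$ touches a deficient vertex. Then $D_t$ decreases with probability at least $b_t-O(K/n)$, so \whp\ $\sum_{t<t_1}b_t\le2n+n^{2/3}$. A given deficient vertex gains an edge whenever it lies in an offered non-edge and the other $K-1$ pairs avoid all deficient vertices. This has probability at least $h_t=\frac{2K}n(1-\frac2n)(1-b_t)$.

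Put $\lambda=2Kt_1/n$. Then $K+\mu-o(1)\le\lambda=O(\mu)$, and \whp\ $\sum_{t<t_1}h_t\ge\lambda-4K-1$. Let $U_t$ be $I_t$ plus $1/\lambda$ times the number of vertices of degree one. Then $U_t\exp\big((1-1/\lambda)\sum_{j<t}h_j\big)$ is a supermartingale, so \whp\ $U_{t_1}\le\lambda n\e^{4K+2-\lambda}$ by Markov's inequality. Hence
\[
D_{t_1}\le2\lambda U_{t_1}=O(\mu^2\e^{4K})\,\e^{-K}n/\omega=o(w).
\]

\emph{Case 2: $K>\frac1{10}\log\log n$.} Let $t_0=(\frac12+K^{-1/3})n$. We have $\varphi(1/K)=\frac12+O(K^{-1/2})$, and $(\log\psi)'\le-K/2$ wherever $\psi\le1/K$. Therefore
\begin{equation}\label{eq-ratio}
\psi(t/n)\le\exp(-K^{2/3}/4)\min\{1/K,\ \psi(t/n-\tfrac12)\}\qquad\text{for }t\ge t_0.
\end{equation}
By \eqref{eq-upper-traj} and the degree sum, \whp\ at most $2t_0-n+I_{t_0}\le3K^{-1/3}n$ vertices are non-deficient after round $t_0$, and hence after any earlier round.

While this bound holds, a round fails to reduce the deficiency by $2$ only in two ways. The first is that it offers no non-edge between deficient vertices, which has probability at most $2^{-K}$. The second is that it offers non-edges at isolated vertices, and all of them end at non-deficient vertices. If $I_t\ge K^{-0.9}n$, the latter has probability at most $\exp(-K^{0.1}/2)$. After that, at most $K^{-0.9}n$ rounds offer a non-edge at an isolated vertex, and in each of them the first such pair ends at a non-deficient vertex with probability $O(K^{-1/3})$. The expected number of failures is thus $O(nK^{-1.2})$. So \whp\ $D_{t_0}\le2n-2t_0+o(n/K)$, and since $f\le2$,
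\[
n\varphi(D_{t_0}/n)\ge t_0-n/2-o(n/K).
\]

In a round that avoids the isolated vertices, \greedy\ reduces the deficiency as much as possible. There are $D_t-I_t$ deficient vertices and $f$ is $4K$-Lipschitz, so for $Y=D$ we have $\Delta_t\ge f(D_t/n)-O(K(I_t+1)/n)$. Also $f(D_t/n)\ge\frac K2\min\{1/K,D_t/n\}$. By \eqref{eq-lower-traj}--\eqref{eq-ratio}, for $t_0\le t<t_1$,
\[
\Delta_t/f(D_t/n)\ge1-O\big(\exp(-K^{2/3}/4)+\omega^{-2}\big).
\]
As $t_1=O(Kn)$ in this case, the error terms sum to $o(n/K)$. Now \eqref{eq-mart} gives $n\varphi(D_{t_1}/n)\ge t_1-n/2-o(n/K)$, that is, $D_{t_1}\le(1+o(1))n/\omega$.
\end{proof}

Let $X$ be the set of deficient vertices after round $t_1$. Suppose that every $u\in X$ receives an independent Poisson number of further edges, with mean $\lambda=(1+o(1))\log n$. A vertex of degree one remains deficient with probability $\e^{-\lambda}$, and an isolated one with probability $(1+\lambda)\e^{-\lambda}$. So the probability that no deficient vertex remains is
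\begin{equation}\label{eq-poisson}
\exp\big(-(1+o(1))\e^{-\lambda}W\big).
\end{equation}

Next we extract a linear forest from the graph of \greedy. The edges that reduced the deficiency by $2$ form a graph of maximum degree at most two, with at least $2n-D_{t_1}-t_1$ edges. At any moment at most $n$ pairs would close a cycle in this graph, so its expected number of cycles is at most $t_1K/n=n^{o(1)}$. Break these cycles and delete $X$. By \eqref{eq-scales}, \whp
\begin{equation}\label{eq-forest}
[n]\setminus X\text{ is spanned by a linear forest with }o(L)\text{ paths, and }|X|\le n\omega^{-1+o(1)}.
\end{equation}

\subsection{Phase 2: the absorber and the linear forest}\label{sec:absorber}

The three lemmas of this subsection hold in the relaxed process for every $K$.

\begin{lemma}\label{lem-tasks}
Let $r\ge1$, and let $k$ be a positive integer. Consider at most $r$ tasks, each of which has to be advanced at most $k$ times. Suppose that before every round each unfinished task has a set of at least $Q$ pairs, any of which would advance it, and that these sets are disjoint. Then, with probability at least $1-2/r$, all but at most $r\e^{-k}$ tasks can be finished in $O\big(k(r+n^2/(KQ))\big)$ rounds.
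\end{lemma}
\begin{proof}
Trim the sets to a common size, and select the first offered pair that lies in one of them. If $j\le r$ tasks are unfinished, then each is advanced with probability at least
\[
\frac{1-\exp(-jKQ/n^2)}j\ge\pi:=\frac12\min\Big\{\frac1r,\frac{KQ}{n^2}\Big\}.
\]
We may therefore couple the process with independent trials, each of which picks at most one task and picks any given task with probability exactly $\pi$, so that a picked task is advanced unless it is already finished. In $\lceil8k/\pi\rceil$ trials, a given task is picked fewer than $k$ times with probability at most $\e^{-3k}$. These events are negatively correlated, so the number of them that occur has mean and variance at most $r\e^{-3k}$. Now apply Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{lem-absorber}
Let $A_0$ be a set of $N\to\infty$ vertices. \textbf{Whp}, in $O(N+n^2/(KN))$ rounds we can construct sets $B\subset A\subset A_0$, a graph $\Gamma$ on $A$, and a \emph{reserve} $\Sigma$ of independent uniform pairs from $A_0^2$, with the following properties.
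\begin{enumerate}[(a)]
\item $|A_0\setminus A|\le N/30$ and $N/3\le|B|\le N/2$, and every vertex of $A$ has at least $20$ $\Gamma$-neighbors in $B$.
\item Let $F'$ be a spanning linear forest of the complete graph, chosen without looking at $\Sigma$. Suppose that all vertices outside $A$ have degree $2$ in $F'$, and that every vertex of $A$ has at least $17$ $\Gamma$-neighbors that are isolated in $F'$. Then \whp\ $F'\cup\Gamma\cup\Sigma$ is Hamiltonian.
\end{enumerate}
\end{lemma}
\begin{proof}
A round contains a pair from $A_0^2$ with probability at least $\frac12\min\{1,KN^2/n^2\}$, and the first such pair is uniform. So we have enough rounds to collect a random graph $\Gamma_0\sim\mathcal G(N,1-\e^{-C_1/N})$ on $A_0$, followed by a reserve of $C_2N$ pairs. Here $C_1$ and $C_2$ are large absolute constants.

Fix $B_0\subset A_0$ of size $\lfloor N/2\rfloor$. Repeatedly delete from $A_0$ a vertex with fewer than $20$ neighbors among the remaining vertices of $B_0$. Let $A$ be the set that is left, $B=A\cap B_0$, and $\Gamma=\Gamma_0[A]$. For large $C_1$, Chernoff's inequality and a union bound over $2^N$ sets show that \whp\ every set $S$ of size $\lceil N/30\rceil$ sends at least $20|S|$ edges to $B_0\setminus S$. The first $\lceil N/30\rceil$ deleted vertices would violate this, so (a) holds.

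For a small constant $\gamma>0$, \whp\ every set of $j\le4\gamma N$ vertices spans at most $2j$ edges of $\Gamma_0$. Indeed, the probability that this fails is at most
\[
\sum_{j\le4\gamma N}\binom Nj\binom{\binom j2}{2j}\Big(\frac{C_1}N\Big)^{2j}\le\sum_{j\le4\gamma N}\Big(\frac{\e^3C_1^2j}{16N}\Big)^j=o(1).
\]
Given $F'$, let $A'$ be its set of vertices of degree at most one, and let $B'\subset A'\subset A$ be its set of isolated vertices. Write $\Gamma(S)$ for the set of vertices with a $\Gamma$-neighbor in $S$. Then
\begin{equation}\label{eq-expand}
|\Gamma(S)\cap B'|>3|S|\qquad\text{for all }S\subset A\text{ with }1\le|S|\le\gamma N,
\end{equation}
since otherwise $S\cup(\Gamma(S)\cap B')$ would have at most $4|S|$ vertices and at least $17|S|/2$ edges.

Let $G'$ be any non-Hamiltonian graph obtained from $F'\cup\Gamma[A']$ by adding edges inside $A'$. Call a path of $G'$ \emph{admissible} if it is a concatenation of whole paths of $F'$, and define its \emph{size} to be the number of these paths. We claim that at least $(\gamma N)^2$ pairs in $A'\times A'$ are \emph{boosters}: adding one reduces the number of components, increases the largest size of an admissible path, or creates a Hamilton cycle.

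By \eqref{eq-expand}, every component of $G'$ contains more than $\gamma N$ vertices of $A'$. This proves the claim if $G'$ is disconnected. Otherwise, take an admissible path $P$ of largest size and fix one of its ends. If the other end $x$ has a $\Gamma$-neighbor $y\in B'$, then $y$ lies on $P$, by maximality. Adding $xy$ and deleting the edge that leaves $y$ toward $x$ gives another admissible path, as $y$ is isolated in $F'$. Let $S$ be the set of ends reachable by sequences of such rotations.

Suppose that $y\in\Gamma(S)\cap B'$ is neither in $S$ nor adjacent on $P$ to a vertex of $S$. Then $y$ has the same path-neighbors in all the rotated paths, and a rotation at $y$ puts one of them in $S$, a contradiction. Hence $|\Gamma(S)\cap B'|\le3|S|$, and so $|S|>\gamma N$. Fixing each $x\in S$ in turn and rotating the opposite end, we obtain $(\gamma N)^2$ pairs, each of which closes an admissible path on $V(P)$ into a cycle. If this cycle is not spanning, then some edge $zy$ of $G'$ leaves it at a vertex $z$. This edge is not in $F'$, so $z,y\in A'$. Delete a cycle edge at $z$ that is not in $F'$, and append $zy$ and the $F'$-path of $y$. This gives a larger admissible path, proving the claim.

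Now expose $\Sigma$ one pair at a time, keeping the pairs inside $A'$. Until the graph is Hamiltonian, each pair is a booster with probability at least $\gamma^2$, and $2N+1$ boosters suffice. For large $C_2$, this proves (b).
\end{proof}

Given $A$ and a spanning linear forest $F$, a \emph{root} is a vertex outside $A$ whose degree in $F$ is less than $2$.

\begin{lemma}\label{lem-attach}
There is an absolute constant $C\ge1$ for which the following holds. Let $N\to\infty$ with $N\le n/4$, and let $1\le M\le1+\log N$ be an integer. Suppose that the current graph contains a spanning linear forest with $p$ paths. Then \whp, in
\[
p+C\Big(N+\frac{n^2}{KN}+\frac{Mn}K\Big)
\]
rounds we can construct $A,B,\Gamma,\Sigma$ as in Lemma \ref{lem-absorber} and a spanning linear forest $F$ such that: $F$ has at most $2N$ paths, each with at most $100n/N$ vertices; the vertices of $B$ are isolated in $F$; and there are at most $N\e^{-M}$ roots.
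\end{lemma}
\begin{proof}
Write $u=N+n^2/(KN)$. First, join endpoints of distinct paths whenever possible, until at most $N/30$ paths remain. With $j$ paths there are at least $j(j-1)$ suitable pairs, so the number of rounds wasted before the next merge is dominated by a geometric variable of mean $n^2/(Kj(j-1))$. The sum of these independent variables over $j>N/30$ has mean $O(u)$ and variance $o(u^2)$. So \whp\ this takes $p+O(u)$ rounds.

List the paths one after another, let $A_0$ consist of the first $N$ vertices, and apply Lemma \ref{lem-absorber}. Make all vertices of $A_0$ isolated in the forest, and cut the other paths into pieces with at most $\lceil30n/N\rceil$ vertices. There are now at most $N/10$ paths outside $A$, so the roots lack at most $N/5$ edges in total. Call a vertex of $A\setminus B$ a \emph{port} while it is isolated in the forest. Each operation below raises the degree of one root by one, uses up one port, and changes no other degree. Hence at least $N/4$ ports are always available, and $B$ remains isolated.

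Apply Lemma \ref{lem-tasks}, with $r=N$, $Q=N/4$ and a constant $k$, to join roots directly to ports. In $O(u)$ rounds this leaves at most $r_0=10^{-4}N$ roots. All paths now have at most $31n/N$ vertices. Call a path \emph{fresh} if at this moment it contains no root, and it has not been used since.

For integers $m\ge k\ge3$, an \emph{$(m,k)$-step} on at most $r$ roots has two parts.
\begin{itemize}
\item Each root $x$ collects $m$ edges $xv$, where $v$ is an interior vertex of a fresh path. That path is then used, and one neighbor $y$ of $v$ on it is named a \emph{tip} of $x$.
\item Each root $x$ that has $m$ tips waits for an edge from one of its tips $y$ to a port $z$. We then add $xv$ and $yz$ to the forest and delete $vy$. If $x$ is still a root, this is repeated once with another tip.
\end{itemize}
These operations create no cycle. Provided that fresh paths always have at least $n/2$ interior vertices, Lemma \ref{lem-tasks} applies to the first part with $Q=n/2$, and to the second with $Q=mN/8$. So with probability $1-O(1/r)$ the step leaves at most $2\e^{-k}r$ roots. It uses at most $mr$ fresh paths and
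\[
O\Big(mr+\frac{mn}K+\frac km\cdot\frac{n^2}{KN}\Big)
\]
rounds.

Let $r_i=4^{-i}r_0$, and let $j\ge0$ be minimal with $4^j\ge M$. For $i=1,\dots,j$, perform a $(3\cdot2^i,3)$-step with $r=r_{i-1}$. It leaves at most $r_i$ roots. Then perform an $(M+2,M+2)$-step with $r=r_j$, which leaves at most $N\e^{-M}$ roots. The failure probabilities sum to $O(M/N)=o(1)$, and the costs sum to $O(u+Mn/K)$.

At most $15r_0$ fresh paths are used in total. So at least $n-N-16r_0\cdot31n/N\ge n/2$ interior vertices are always available, as required. Finally, a path is extended at most once at each end by part of a fresh path, which gives the bound on the lengths.
\end{proof}

We can now describe Phase 2. Let $\delta=\epsilon/(8C)$, $N=\lceil\delta\rho n\rceil$ and $M=\lceil\mu\rceil$. The rounds that avoid $X$ form a relaxed process on $[n]\setminus X$, and \whp\ there are $(\epsilon-o(1))L$ of them in this phase. We use them to apply Lemma \ref{lem-attach} to the forest in \eqref{eq-forest}. By \eqref{eq-scales}, this needs at most $(\epsilon/2+o(1))L$ rounds. We then add the vertices of $X$ to $F$ as isolated roots.

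If exactly one pair of a round touches $X$, and it joins a deficient vertex $u\in X$ to a non-neighbor outside $X$, then we select it. These events are mutually exclusive for different $u$, and each deficient $u$ gains edges at rate at least
\[
\nu:=1-\log^{-2}n.
\]
Let $G_2$ be the graph at the end of Phase 2, without the reserve. By thinning, there are independent Poisson variables $Y_u$ with mean $\nu\epsilon\log n$ such that
\begin{equation}\label{eq-Y}
\deg_{G_2}(u)\ge\min\{2,\deg_{t_1}(u)+Y_u\}\qquad\text{for all }u\in X,
\end{equation}
where $\deg_{t_1}$ denotes the degree after round $t_1$.

A vertex occurs in $O(\log^2n)$ offered pairs on average, so \whp\ $G_2$ has maximum degree at most $\log^3n$. Let $H$ be the set of vertices within $G_2$-distance $2$ of a root. Then $X\subset H$ and $|H|\le n\omega^{-1+o(1)}$. The forest $F$ has at most $3N$ paths, each with $O(\log n)$ vertices. It stays fixed until Section \ref{sec:closing}, and the algorithm never looks at the reserve.

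\subsection{Phase 3: building chains}\label{sec:chains}

Let $\ell=\lceil2/\delta\rceil$ and $m=\lfloor(1-3\epsilon)\rho n/(4\ell)\rfloor$. A \emph{block} is a subpath $b_1b_2b_3b_4$ of $F$. Its \emph{entry} is $b_2$ and its \emph{exit} is $b_3$.

The paths of $F$ that avoid $H$ cover $n-o(n)$ vertices, and dividing them into blocks loses at most $9N\le2\epsilon n$ vertices. We can therefore choose layers $1,\dots,\ell$, each consisting of $m$ disjoint blocks that avoid $H$, so that no path of $F$ meets two layers. Let layers $0$ and $\ell+1$ be disjoint sets of $m$ vertices of $B\setminus H$. These vertices are called \emph{terminals}, and each serves as its own entry and exit.

For $i=0,\dots,\ell$ in turn, we use the rounds that avoid $H$ to build a matching greedily between the exits of layer $i$ and the entries of layer $i+1$. We stop when at most $\epsilon m/(\ell+1)$ exits are unmatched. The matching edges are called \emph{links}. A \emph{chain} is a sequence of members of layers $0,\dots,\ell+1$ in which consecutive members are linked. The vertices in the blocks of chains are \emph{chained}.

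\begin{lemma}\label{lem-chains}
\textbf{Whp}, at least $(1-4\epsilon+2\epsilon^2)\rho n$ vertices are chained by the end of Phase 3.
\end{lemma}
\begin{proof}
With $j$ unmatched exits, the expected number of rounds wasted before the next link is at most $n^2/(Kj^2)$. The total expected waste is thus $O(n^2/(Km))=o(L)$. Since $1/\ell\le\epsilon$, \whp\ the matchings need at most $(\ell+1)m+o(L)\le(1-2\epsilon+o(1))L$ rounds, whereas $(1-\epsilon-o(1))L$ rounds avoiding $H$ are available. They yield at least $(1-\epsilon)m$ chains, each with $4\ell$ chained vertices.
\end{proof}

Chains are used as follows. Suppose that an endpoint of some other path is joined to a vertex $v$ of a block $b_1b_2b_3b_4$ in a chain. Whichever of the four vertices $v$ is, it has an $F$-neighbor in $\{b_2,b_3\}$. Delete the edge to this neighbor, and let the neighbor use its link instead. If the link ends in another block, delete the middle edge of that block and use its other link. Continuing in this way, we arrive at a terminal. Thus each link serves four vertices, and this is the source of the constant $2$ in $\rho$.

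\subsection{Phase 4: growing alternating trees}

We next describe how the rounds touching $H$ are treated in Phase 3, and how all rounds are treated in Phase 4.

Let $G^*$ consist of $G_2$, the links built so far, and all pairs of vertices on a common path of $F$. Its maximum degree is at most $2\log^3n$. A vertex is \emph{free} if its $G^*$-distance from $H$, and from all the \emph{targets} chosen so far, exceeds $10\ell$. In Phase 3, the \emph{active} vertices are those of $H$. In Phase 4, the tips of unfinished branches, defined next, are active as well.

Suppose that exactly one pair of a round touches an active vertex, and that it joins an active vertex $x$ to a free vertex $v$. We select this edge, and $v$ becomes a target. If $x\in H$, the edge starts a new \emph{branch} at $x$. Otherwise it is added to the branch containing $x$. The branch is then \emph{finished} in either of two cases:
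\begin{itemize}
\item $v$ has degree at most one in $F$, in which case $v\in A$ because all roots lie in $H$;
\item we are in Phase 4 and $v$ is chained.
\end{itemize}
Otherwise, the two $F$-neighbors of $v$ become \emph{tips} of the branch. The \emph{score} of $h\in H$ is the number of branches at $h$ that are finished by time $s$.

The analysis uses the following \emph{$p$-process}. It starts with one particle, and every particle rings at rate $1$. At each ring, the whole process stops with probability $p$, and otherwise two new particles are added. Let $q_p(\tau)$ be the probability that it has not stopped by time $\tau$. Considering the first ring gives $q_p'=-q_p+(1-p)q_p^3$ with $q_p(0)=1$, so
\begin{equation}\label{eq-q}
q_p(\tau)=\big(1-p+p\,\e^{2\tau}\big)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem-scores}
Let $p=(1-4\epsilon)\rho$. There are independent Poisson variables $Z_h$, independent of Phases 1 and 2 and with a common mean of at least $s-\epsilon\log n-\frac12\log\frac1p-o(1)$, such that \whp\ every $h\in H$ has score at least $Z_h$.
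\end{lemma}
\begin{proof}
Suppose that there are at most $n/\sqrt\omega$ targets so far. Then at most $n/\omega^{1/3}$ vertices are not free, and at most $3n/\sqrt\omega$ are active. A given active vertex is joined to a given free vertex at rate $(1-O(K/\sqrt\omega))/n$, and these events are mutually exclusive within a round. So every active vertex receives edges at rate at least $\nu$.

By Lemma \ref{lem-chains}, in Phase 4 each new target finishes its branch with conditional probability at least $p$. The expected number of branches is $O(|H|\log n)$. So the expected number of targets, until their number first exceeds $n/\sqrt\omega$, is $O(|H|\log n/p)=n\omega^{-1+o(1)}$. Hence \whp\ our supposition holds throughout.

Compare this with an ideal process, in which active vertices receive edges independently at rate exactly $\nu$. In the ideal process an edge never finishes its branch in Phase 3, and does so with probability exactly $p$ in Phase 4. By thinning, we can couple the two so that every ideal edge is a real one and every ideal finish is a real finish. When a real branch finishes earlier than its ideal copy, the copy is continued with auxiliary randomness. We do the same for the entire ideal process if one of the above \whp\ events fails. Let $Z_h$ be the ideal score of $h$.

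The ideal branches at $h$ arrive as a Poisson process and evolve independently, so $Z_h$ is Poisson. With probability $q_p(\nu\mu)$, no branch started in Phase 4 finishes. These branches therefore contribute $-\log q_p(\nu\mu)\ge\nu\mu-\frac12\log\frac1p$ to the mean. A branch started in Phase 3 enters Phase 4 with two tips, so it finishes with probability $1-q_p(\nu\mu)^2\ge1-1/\omega$. These branches contribute $s-\mu-\epsilon\log n-o(1)$.
\end{proof}

\subsection{Closing the Hamilton cycle}\label{sec:closing}

For $u\in X$, the variable $Y_u+Z_u$ is Poisson with mean at least $\log w+c+\frac12\log(1-4\epsilon)-o(1)$. Vertices outside $X$ are not deficient. By \eqref{eq-poisson}, \eqref{eq-Y} and Lemmas \ref{lem-greedy} and \ref{lem-scores}, the event
\begin{equation}\label{eq-good}
\deg_{G_2}(u)+\operatorname{score}(u)\ge2\qquad\text{for every root }u
\end{equation}
has probability at least $\exp(-(1-4\epsilon)^{-1/2}\e^{-c})-o(1)$.

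Call $h\in H$ \emph{late} if its score is at most $1$. We have $Z_h\le1$ with probability at most $n^{-1+\epsilon+o(1)}$, and only $n^{1+o(1)}$ pairs of vertices are within $G_2$-distance $6$. So \whp\ no two late vertices are within distance $6$. Assuming this and \eqref{eq-good}, we turn $F$ into a forest to which Lemma \ref{lem-absorber}(b) applies.

First, for each late root $u$, choose $\min\{2,\deg_{G_2}(u)\}$ of its $G_2$-neighbors. Delete all edges of $F$ at $u$ and at the chosen vertices, and add the edges from $u$ to the chosen vertices. This changes degrees only within distance $2$ of $u$, hence only inside $H$, and no other late vertex lies there. The result is a linear forest $F_1$. Every $h\notin A$ with $\deg_{F_1}(h)<2$ lies in $H$, and is either a late root or not late. In both cases
\[
\operatorname{score}(h)\ge2-\deg_{F_1}(h).
\]

Define the \emph{support} of a target to be its $F$-path. If the target finished its branch by being chained, include also all $F$-paths that meet its chain. A support lies within $G^*$-distance $2\ell$ of its target. Chains enter supports only in Phase 4, when $G^*$ no longer changes. So, by the definition of a free vertex, the supports are at $G_2$-distance at least $3$ from one another and from $H$. In particular, their paths are still components of $F_1$.

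A finished branch at $h$, continued along a chain if necessary, provides a sequence
\[
h=x_0,\ v_1,\ x_1,\ v_2,\ \dots,\ x_{j-1},\ v_j.
\]
Here each $x_{i-1}v_i$ is an edge of our graph, each $v_ix_i$ is an edge of $F$, the vertices $v_i$ lie on distinct paths of the supports, and $v_j\in A$ has degree at most one in $F$. For $i=1,\dots,j$ in turn, add $x_{i-1}v_i$ and, if $i<j$, delete $v_ix_i$. Each step attaches an endpoint to a previously untouched path, so no cycle is formed. The net effect is to raise the degrees of $h$ and $v_j$ by one. Do this for $2-\deg_{F_1}(h)$ finished branches at every $h\notin A$ with $\deg_{F_1}(h)<2$. We obtain a linear forest $F'$ in which all vertices outside $A$ have degree $2$.

A vertex of $B$ that is not isolated in $F'$ is either a chosen neighbor of a late root or one of the final vertices $v_j$. By the distance conditions, a vertex of $A$ has at most two $\Gamma$-neighbors of the first kind and at most one of the second. So it retains $17$ $\Gamma$-neighbors that are isolated in $F'$. As $F'$ was chosen without looking at the reserve, Lemma \ref{lem-absorber}(b) gives a Hamilton cycle \whp. (Its proof is unaffected by $F'$ also covering $X$.) Letting $\epsilon\to0$, we conclude that the probability in Theorem \ref{thm-main} is at least $\exp(-\e^{-c})-o(1)$.

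\subsection{No algorithm does better}\label{sec:lower}

Consider an arbitrary algorithm, and condition on the graph after round $t_1$. In the next $\lambda n/2K$ rounds, where $\lambda=(1+o(1))\log n$, the offered pairs consist of $\lambda n$ independent uniform vertices. To reach minimum degree two, each vertex of degree one must occur among them, and each isolated vertex must occur twice. By negative association, the probability of this is at most the expression in \eqref{eq-poisson}.

\begin{proof}[Proof of Theorem \ref{thm-deg}, first part]
By the above, \eqref{eq-scales} and Lemma \ref{lem-greedy}, we have $p_2(T(c))\le\exp(-\e^{-c})+o(1)$. For the reverse inequality, run \greedy\ for $t_1$ rounds. Then apply the Phase 2 rule for the vertices of $X$ until time $\log w+c$, and use \eqref{eq-poisson}.
\end{proof}

To complete the proof of Theorem \ref{thm-main}, let $T=T(c+\frac12\log\frac1\rho)$, fix $\epsilon>0$, and put $p=(1+\epsilon)\rho$. We show that
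\begin{equation}\label{eq-goal}
p_H(T)\le\exp\big(-(1+\epsilon)^{-1/2}\e^{-c}\big)+o(1).
\end{equation}
The minimum degree bound, with $\lambda=s+o(1)$, gives $p_H(T)\le\exp(-\rho^{1/2}\e^{-c})+o(1)$. This settles the case $p\ge1$. So assume that $p<1$. Then $K>2\log n$ and $w\sim n/\omega$, and \eqref{eq-aK} gives $T-n=(1+o(1))L=(1+o(1))\rho n/4$.

If $I_{t_1}>w/\log^{1/4}n$, then $\e^{-s}W\to\infty$, since $\rho\ge1/\log n$, and the algorithm fails \whp. So by Lemma \ref{lem-greedy} we may assume that at least $(1-o(1))w$ vertices are deficient after round $t_1$. Let $T'=T-\mu n/2K$. Each of these vertices avoids all pairs offered in rounds $t_1+1,\dots,T'$ with probability $(1+o(1))\e^{\mu-s}$. These events are negatively correlated. By Chebyshev's inequality, \whp\ after round $T'$ there is a set $U$ of deficient vertices with
\[
|U|=(1-o(1))\rho^{1/2}\e^{-c}\omega.
\]

Call a vertex \emph{plain} if it has two neighbors of degree at most $2$ in the current graph. Suppose that the graph after round $T$ has a Hamilton cycle. Then at most $2(T-n)$ of its vertices have degree greater than $2$. At any moment after round $T'$, a vertex is plain unless one of its two cycle neighbors is among these vertices, or one of its two cycle edges is still missing. Hence the number of non-plain vertices is at most
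\[
4(T-n)+2(T-T')\le(1+\epsilon/2)\rho n.
\]
An algorithm that violates this bound has already lost, and in that case we complete the coupling below with auxiliary randomness. So we may assume that the bound holds.

For each $u\in U$ we grow disjoint sets $P_u$ and $O_u$, starting from $P_u=\{u\}$ and $O_u=\emptyset$. Before each round, choose a set $Z$ of exactly $\lfloor(1-p)n\rfloor$ plain vertices. For each $v\in Z$, designate two neighbors of degree at most $2$, so that neither they nor $v$ lie in $\bigcup_u(P_u\cup O_u)$. A vertex is designated at most twice, so this is possible as long as that union has at most $n^{1/10}$ vertices.

Suppose that a pair joining $x\in P_u$ to a vertex $v$ is offered, whether or not the algorithm selects it. If $v\in Z$, add $v$ to $O_u$ and its two designated neighbors to $P_u$. If $v\notin Z$, declare $u$ \emph{dead} and stop growing its sets.

Run the rounds after $T'$ in continuous time, so that \whp\ round $T$ occurs at time $\mu+o(1)$. Call a round \emph{exceptional} if at least two of its $2K$ endpoints lie in $\bigcup_uP_u$, counting the vertices added in that round. While the size bound holds, exceptional rounds occur at rate $O(n^{-1/2})$, so \whp\ there are none. Apart from them, each $x\in P_u$ of a living $u$ triggers growth at rate $1-p+O(n^{-1/2})$ and death at rate $p+O(n^{-1/2})$, and no two such events coincide. The sizes $|P_u|$ can therefore be coupled to agree \whp\ with $|U|$ independent $p$-processes. The expected total size of these is $O(|U|/p)=n^{o(1)}$, so the size bound holds \whp.

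By \eqref{eq-q}, each $p$-process survives to time $\mu+o(1)$ with probability $(1+o(1))p^{-1/2}/\omega$. So the probability that every $u\in U$ is dead after round $T$ is at most the right-hand side of \eqref{eq-goal}.

Finally, suppose that some $u$ is alive after round $T$, and that no round was exceptional. Then $|P_u|=2|O_u|+1$, and every vertex of $P_u$ has at most one neighbor outside $O_u$. A Hamilton cycle would need an edge to $O_u$ from each vertex of $P_u$, but it has at most $2|O_u|$ edges at $O_u$. So the graph is not Hamiltonian. This proves \eqref{eq-goal}, and letting $\epsilon\to0$ completes the proof of Theorem \ref{thm-main}.

The last assertion of Theorem \ref{thm-deg} now follows. The functions $p_2$ and $p_H$ are monotone and have the same continuous limit law, up to a shift of $c$ by $\frac12\log\frac1\rho$. This shift tends to $0$ exactly when $K\le(2+o(1))\log n$.

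\section[Large regime]{Large regime: $K=\Omega(\log^2n)$}\label{sec:large}

We now prove Theorem \ref{thm-large}. The proof needs only that $K\to\infty$ and $K=o(n^2)$. Put $N=n/\sqrt K$, so that $N\to\infty$.

For the upper bound, apply Lemma \ref{lem-attach} to the empty forest, with $p=n$ and $M=\lfloor1+\log N\rfloor$. In $n+O(N+n\log n/K)$ rounds we obtain a forest with no roots, in which the vertices of $B$ are isolated. By Lemma \ref{lem-absorber}, the graph is \whp\ Hamiltonian.

For the lower bound we work in the original process. Let $\eta=10^{-3}$ and $T=n+(\kappa+\eta/10)N$. In each of the first $T$ rounds, a given set of $j=O(N^2)$ missing edges is hit with probability $1-\exp(-2j/N^2)+o(1)$. Let $\sigma$ be the first round after which the deficiency is at most $\eta N$.

\begin{lemma}\label{lem-sigma}
For every algorithm, \whp\ $\sigma\ge T-1.11\eta N$.
\end{lemma}
\begin{proof}
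Fix a large constant $b$. The deficiency $D_t$ needs at least $n-bN/2$ rounds to drop to $bN$. After that, its expected decrease in a round is at most $g(D_t/N)+o(1)$, where $g(x)=2-\e^{-x^2}$. So $N\int_{D_t/N}^bdx/g(x)$ has bounded increments, with conditional means at most $1+o(1)$. By Azuma's inequality, \whp
\[
\sigma\ge n-\frac{bN}2+N\int_\eta^b\frac{dx}{g(x)}-o(N)=n+N\int_\eta^b\Big(\frac1{g(x)}-\frac12\Big)dx-\frac{\eta N}2-o(N).
\]
The last integrand is at most $\frac12$, and its integral over $(0,\infty)$ is $\kappa$. For large $b$, the right-hand side is therefore at least $n+(\kappa-1.01\eta)N$.
\end{proof}

If the graph after round $T$ is Hamiltonian, then $\sum_v(\deg v-2)\le N$ in it. In that case, at all earlier moments, the vertices of degree at least $3$ number at most $N$ and have total degree at most $3N$. As before, we may assume that the algorithm respects these bounds.

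Call a vertex \emph{quiet} if it has degree exactly $2$ and no neighbor of degree at least $3$. After round $\sigma$, at most $5N$ vertices are not quiet. So a round offers an edge from a deficient vertex to a non-quiet one with probability at most $10\eta+o(1)$. \textbf{Whp} this happens in at most $12\eta^2N$ of the remaining rounds, and these rounds reduce the deficiency by at most $0.024\eta N$.

Call a round after $\sigma$ \emph{ordinary} if its selected edge joins a deficient vertex to a quiet one. The deficiency after round $\sigma$ is at least $\eta N-2$. So Hamiltonicity after round $T$ requires at least $0.97\eta N$ ordinary rounds. By Lemma \ref{lem-sigma}, this leaves at most $0.14\eta N$ other rounds after $\sigma$.

An ordinary round turns a quiet vertex $v$ into a vertex of degree $3$ whose three neighbors have degree at most $2$. Distinct ordinary rounds give distinct vertices $v$. For the final graph to be Hamiltonian, one of these three neighbors must later reach degree $3$. That neighbor is adjacent to $v$, so it is not quiet, and the round in which it reaches degree $3$ is not ordinary. A single round raises at most two vertices to degree $3$, and each of them has two earlier neighbors. Hence a round serves at most four vertices $v$. This gives $0.97\le4\cdot0.14$, a contradiction. Thus $p_H(T)\to0$, and Theorem \ref{thm-large} is proved.

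\section{Concluding remarks and open problems}\label{sec:conclusion}

\begin{enumerate}[\bf 1.]
\item Let $\tau_2$ be the first round at which the union of all presented edges has minimum degree two. Krivelevich, Lubetzky and Sudakov \cite{KLS} asked whether an online algorithm can have a Hamilton cycle at round $\tau_2$ \whp, and gave a heuristic argument that it cannot. Anastos \cite{Ana} observed that it cannot if it keeps only $(1+\epsilon)n$ edges. Theorem \ref{thm-main} gives a negative answer for all algorithms and all $2\le K=o(\log^2n)$.

Indeed, let $T=\frac n{2K}(\log n+\log\log n)$. By the classical law for minimum degree two and the first coupling in Section \ref{sec:moderate}, we have $\tau_2\le T$ with probability at least $1/\e-o(1)$. On the other hand, $T\le T(-2Ka_K)$, and $\inf_{K\ge2}Ka_K>0$ by \eqref{eq-aK}. So $\limsup p_H(T)<1/\e$. For larger $K$ the answer is trivially negative, since \whp\ $\tau_2<n$.

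\item For $K/\log^2n\to\infty$ and $K=o(n^2)$, Theorem \ref{thm-large} places the optimal number of wasted rounds between two constant multiples of $n/\sqrt K$. We do not know whether it is asymptotic to $\kappa_Hn/\sqrt K$ for some constant $\kappa_H$. If it is, then $\kappa_H>\kappa$, so its value does not come from the deficiency computation of Lemma \ref{lem-sigma} alone. It would be interesting to find this constant, and to describe the transition between the two regimes at $K=\Theta(\log^2n)$.
\end{enumerate}

\end{document}
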